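\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ind}{\operatorname{ind}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\begin{document}

\title{The sharp threshold for Lagrangian packings of a polydisc}
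\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $k$ disjoint discs of area $s$ in a disc of area $b$, where $ks<b<(k+1)s$,
and multiply their boundaries by a circle enclosing area $r$. This gives $k$
disjoint Lagrangian tori in the polydisc $P(2r,b)$. Put $\fo=(k+1)s-b$.
Polterovich--Shelukhin showed that there is no room for one more copy of the
torus if $r<\fo/(k-1)$. Hind--Kerman found room for it if $k$ is even and
$r>6\fo/k$, and asked what happens in between. We show that there is room if and
only if $r>2\fo/(k-1)$. This holds for all $k\ge 5$, and for all $k\ge 2$ when
$s\ge 2r$. The obstruction applies to every Hamiltonian image in $\R^4$, which
answers a second question of Hind--Kerman. It is a special case of the inequality
$b>Ns-(N-2)r/2$ for $N\ge 2$ disjoint copies of the product torus $L(r,s)$,
$s\ge 2r$, in $P(2r,b)$. The matching construction comes from the lantern
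relation.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PS}, Polterovich--Shelukhin prove that some displaceable Lagrangian
tori in $S^2\times S^2$ admit only a bounded number of pairwise disjoint
Hamiltonian images. Their proof builds on the bulk deformed Floer theory of
Lagrangian links of Mak--Smith \cite{MS}, and needs one of the two spheres to be
small. Packings by integral tori were studied with other methods by Hind--Kerman
\cite{HK24}, Hicks--Mak \cite{HM} and Faisal \cite{Fa}.

Hind--Kerman \cite{HK} formulate the problem in a polydisc. Write
$D(a)\subset\C$ for the open disc of area $a$ centred at $0$, and set
$L(a)=\del D(a)$, $P(a,b)=D(a)\times D(b)$ and $L(r,s)=L(r)\times L(s)$. Let
$k\ge 2$ and
\begin{equation}\label{eq: setting}
ks<b<(k+1)s,\qquad \fo=(k+1)s-b\in(0,s).
\end{equation}
Choose circles $\Lambda_1,\dots,\Lambda_k\subset D(b)$ bounding disjoint closed
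discs of area $s$, and consider the tori
\[ L_j=L(r)\times\Lambda_j\subset P(2r,b). \]
The disc $D(b)$ lacks area $\fo$ to hold one more such circle. The problem is
whether $P(2r,b)$ can nevertheless hold one more torus.

By \cite[Theorem~C]{PS}, as stated in \cite[Theorem~1.9]{HK}, no Hamiltonian
diffeomorphism supported in $P(2r,b)$ displaces $L_1$ from $L_1\cup\dots\cup L_k$
if $r<\fo/(k-1)$. By \cite[Theorem~1.10]{HK}, such a diffeomorphism exists if $k$
is even and $r>6\fo/k$. Hind--Kerman ask for which $r$ between these two values
rigidity holds \cite[Question~1.12]{HK}. They also ask whether it holds for any
$r>0$ once all Hamiltonian diffeomorphisms of $\R^4$ are allowed
\cite[Question~1.13]{HK}. We show that neither of the two known bounds is the
threshold.

\subsection{Results}

\begin{thm}\label{thm: main}
Assume \eqref{eq: setting}.
\begin{enumerate}[label=(\roman*)]
\item If $r>\dfrac{2\fo}{k-1}$, there is a compactly supported Hamiltonian
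diffeomorphism of $P(2r,b)$ that displaces $L_1$ from $L_1\cup\dots\cup L_k$.
\item Suppose that $r\le\dfrac{2\fo}{k-1}$, and that $k\ge 5$ or $s\ge 2r$. If
$\phi\in\Ham(\R^4)$ and $\phi(L(r,s))\subset P(2r,b)$, then $\phi(L(r,s))$
intersects $L_1\cup\dots\cup L_k$.
\end{enumerate}
\end{thm}

So the first question is completely answered for $k\ge 5$, and the second has a
positive answer for every $k$. The obstruction does not need $k$ of the tori to
be in standard position:

\begin{thm}\label{thm: bound}
Let $s\ge 2r>0$ and $N\ge 2$. If $P(2r,b)$ contains $N$ pairwise disjoint images
of $L(r,s)$ under Hamiltonian diffeomorphisms of $\R^4$, then
\begin{equation}\label{eq: bound}
b>Ns-\frac{(N-2)\,r}{2}.
\end{equation}
\end{thm}

The case $N=2$ is contained in \cite[Corollary~2.10]{HK}. Combining the two
theorems, we find the smallest polydisc that holds a given number of tori.

\begin{cor}\label{cor: packing}
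Let $s\ge 2r>0$ and $2\le N\le 2+2s/r$. Then $P(2r,b)$ contains $N$ pairwise
disjoint Hamiltonian images of $L(r,s)$ if and only if \eqref{eq: bound} holds.
\end{cor}

\begin{rmk}\label{rmk: small k}
Theorem \ref{thm: main} leaves open the range $s/2<r\le 2\fo/(k-1)$, which is
empty unless $k\le 4$. Some restriction is needed there. Take $k=2$, $s=1$,
$r=1.2$ and $b=2.3$, so that $r<2\fo=1.4$. Since $r+s<\min(2r,b)$, a cut off
unitary rotation moves $L(r,s)$ to $L(s,r)$ inside $P(2r,b)$, and $L(s,r)$ is
disjoint from the $L_j$.
\end{rmk}

\begin{qu}
Is \eqref{eq: bound} also sufficient when $N>2+2s/r$?
\end{qu}

Both directions reduce to dynamics on a surface. For the obstruction we stretch
the neck, as Dimitroglou Rizell--Goodman--Ivrii \cite{DGI} and Hind--Kerman
\cite{HK24,HK} do. This gives a fibration by spheres of area $2r$ in which every
torus is a circle of equators. The holonomies around the tori each preserve an
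equator, and their product is bounded in terms of $b$. The relation between
products of conjugacy classes and fibrations over surfaces with boundary is due
to Entov \cite{En}. Estimating the product one factor at a time would lose $r$
per torus. Because any two equators intersect, we can estimate two factors at a
time, and we lose only $r/2$.

For the construction we use the room inside each block around $L_j$ to push a
small disc of area almost $r/2$ along a loop in $D(2r)$. By the lantern relation
a suitable product of such pushes preserves a circle enclosing area $r$, and
raises its action by almost $(k-1)r/2$. The new torus is the Lagrangian
suspension of this circle. Suspensions are also used in \cite{HM,HK}, and
factorisations of Hamiltonian diffeomorphisms are used to build packings by
Edtmair \cite{Ed}.

We proceed as follows.

Section \ref{sec: Spectral} recalls the spectral invariants of $S^2$, proves the
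inequality for products of maps preserving equators, and defines the holonomy of
a symplectic fibration.

Section \ref{sec: Fibration} constructs a fibration compatible with all the tori.

Section \ref{sec: Bound} proves Theorem \ref{thm: bound} and Theorem
\ref{thm: main}(ii).

Section \ref{sec: Torus} defines the extra torus $L'$ and computes its periods.

Section \ref{sec: Displace} identifies its Hamiltonian isotopy class and proves
Theorem \ref{thm: main}(i) and Corollary \ref{cor: packing}.

\section{Spectral invariants and holonomy}\label{sec: Spectral}

Our sign convention is $\iota_{X_H}\omega=dH$. Let $(S^2,\omega_0)$ have area
$2r$, and let $E\subset S^2$ be the standard equator. Set
$\mG=\Ham(S^2)\times\R$. We say that a Hamiltonian $H\colon[0,1]\times S^2\to\R$,
with flow $\phi_H^t$, \emph{generates} the element
\[ \Big(\phi^1_H,\ \frac1{2r}\int_0^1\!\!\int_{S^2}H_t\,\omega_0\,dt\Big)\in\mG. \]
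Its inverse is generated by $-H_t\circ\phi_H^t$.

\subsection{Equatorial elements}

For $g\in\mG$, let $c(g)$ be the minimum of the spectral invariants $c([S^2];H)$
over all $H$ generating $g$. Let $\ell(g)$ be the minimum of the Lagrangian
spectral invariants $\ell([E];H)$ over the same set. We use $\Z/2$ coefficients.
As $\pi_1\Ham(S^2)=\Z/2$, each minimum is over at most two values.

\begin{thm}[\cite{Oh,EP,KS,LZ}]\label{thm: spectral}
For all $f,g\in\mG$:
\begin{enumerate}[label=(S\arabic*)]
\item $c(fg)\le c(f)+c(g)$ and $c(fgf^{-1})=c(g)$;\label{S1}
\item $c(g)\le\int_0^1\max H_t\,dt$ if $H$ generates $g$;\label{S2}
\item $c(g)+c(g^{-1})\le r$;\label{S3}
\item $\ell(fg)\le\ell(f)+\ell(g)$ and $\ell(fg)\le c(f)+\ell(g)$;\label{S4}
\item $\ell(g)\le\int_0^1\max_E H_t\,dt$ if $H$ generates $g$.\label{S5}
\end{enumerate}
\end{thm}

Properties \ref{S1} and \ref{S2} are standard \cite{Oh,EP}. Property \ref{S3}
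follows from the theorem of Kislev--Shelukhin \cite{KS} that the spectral norm on
$\Ham(\C P^n)$ is at most $\frac n{n+1}$ times the area of a line, for $n=1$.
Properties \ref{S4} and \ref{S5} are the triangle inequality, the module
inequality and Lagrangian control of Leclercq--Zapolsky \cite{LZ}. All five
survive taking minima. From \ref{S1} and \ref{S3} we get
\begin{equation}\label{eq: lose r}
c(fg)\ge c(f)-c(g^{-1})\ge c(f)+c(g)-r.
\end{equation}

\begin{dfn}\label{dfn: equatorial}
An element of $\mG$ is \emph{equatorial of action $a$} if it is conjugate to an
element generated by some $H$ for which each $H_t|_E$ is a constant $a(t)$, with
$\int_0^1a(t)\,dt=a$.
\end{dfn}

The flow of such an $H$ preserves $E$. Hence, if $g$ is equatorial of action $a$,
then $g^m$ is equatorial of action $ma$ for all $m\in\Z$.

\begin{lem}\label{lem: pair}
If $g_1,g_2$ are equatorial of actions $a_1,a_2$, then $c(g_1g_2)\ge a_1+a_2$.
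\end{lem}

\begin{proof}
By conjugation invariance we may write $g_1g_2=h_1fh_2f^{-1}$, where $h_i$ is
generated by a Hamiltonian as in Definition \ref{dfn: equatorial}. By \ref{S5},
$\ell(h_i^{-1})\le-a_i$. Using \ref{S4},
\[ \ell(f)=\ell\big(h_1^{-1}\,(h_1fh_2f^{-1})\,f\,h_2^{-1}\big)
\le -a_1+c(h_1fh_2f^{-1})+\ell(f)-a_2. \qedhere\]
\end{proof}

\begin{prp}\label{prp: product}
If $N\ge 2$ and $g_1,\dots,g_N$ are equatorial of actions $a_1,\dots,a_N$, then
\[ c(g_1\cdots g_N)\ge a_1+\dots+a_N-\frac{(N-2)\,r}{2}. \]
\end{prp}

\begin{proof}
Put $w=g_2\cdots g_{N-1}$, $u=g_1wg_N$ and $v=(g_1w)^2g_N^2$. On the one hand
$v=(g_1w)u(g_1w)^{-1}\cdot u$, so $c(v)\le 2c(u)$ by \ref{S1}. On the other hand
\[ v=(g_1wg_1^{-1})\cdot g_1^2\cdot w\cdot g_N^2 \]
is a product of $2N-2$ equatorial elements whose actions add up to $2\sum a_i$.
Group them into $N-1$ consecutive pairs. Lemma \ref{lem: pair} and $N-2$
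applications of \eqref{eq: lose r} give $c(v)\ge 2\sum a_i-(N-2)r$.
\end{proof}

\subsection{The holonomy of a disc}

Let $(X,\omega)$ be a symplectic $4$-manifold and $\pi\colon X\to\Sigma$ a smooth
fibration by symplectic spheres of area $2r$. The $\omega$-orthogonal complements
of the fibres define a connection with symplectic parallel transport. We orient
$\Sigma$ so that $\omega$ is positive on these complements.

Let $\Gamma\colon\D\to\Sigma$ be a smooth map from the closed unit disc. Identify
the fibre over $\Gamma(1)$ symplectically with $S^2$, and set
\[ g(\Gamma)=\Big(\text{holonomy along }\Gamma|_{\del\D},\
\frac1{2r}\int_{\Gamma^*X}\frac{\omega^2}{2}\Big)\in\mG. \]
A different identification conjugates $g(\Gamma)$. If $\Gamma$ is an orientation
preserving embedding with image $\Delta$, we write $g(\Delta)$.

\begin{lem}\label{lem: positive}
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ has non-negative Jacobian, $g(\Gamma)$ is generated by a
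non-negative Hamiltonian. If $\Gamma$ is an embedding, by a positive one.
\item If $\Delta'\subset\operatorname{int}\Delta$ are embedded discs then, for
suitable identifications of the fibres, $g(\Delta)^{-1}g(\Delta')$ is generated
by a negative Hamiltonian.
\end{enumerate}
\end{lem}

\begin{proof}
Use polar coordinates $(\rho,t)\in[0,1]\times\R/\Z$, and trivialise $\Gamma^*X$
by parallel transport along the radii. Then $\del_\rho$ is horizontal, so
$\iota_{\del_\rho}\omega=\kappa\,dt$ for some function $\kappa$. Integrating in
$\rho$,
\[ \omega=\omega_0+d(H^\rho\,dt),\qquad H^\rho=\int_0^\rho\kappa\,d\rho,\qquad
\omega^2=2\kappa\,d\rho\wedge dt\wedge\omega_0. \]
So $\kappa$ has the sign of the Jacobian, and $H^\rho$ generates the element
attached to the disc of radius $\rho$. This proves (a). For (b), parametrise
$\Delta$ so that $\Delta'$ is the disc of radius $1/2$. The element in question
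is generated by $(H^{1/2}-H^1)\circ\phi^t_{H^1}<0$.
\end{proof}

\begin{lem}\label{lem: action}
Let $\Delta\subset\Sigma$ be an embedded disc. Let $L\subset\pi^{-1}(\del\Delta)$
be a Lagrangian torus that fibres over $\del\Delta$, with fibres circles
bisecting the area of the fibres of $\pi$. Then there is a section $u$ over
$\Delta$, with boundary on $L$ and Maslov index $2$, such that $g(\Delta)$ is
equatorial of action $\omega(u)$. Moreover $\omega(u)>0$.
\end{lem}

\begin{proof}
In a fibrewise symplectic trivialisation over $\Delta$, the torus $L$ is a loop
of oriented circles bisecting the area. The group $\Ham(S^2)$ acts transitively
on such circles with connected stabiliser, so this loop is the orbit of $E$ under
a loop in $\Ham(S^2)$. We can take the latter contractible, since the full
rotation preserving $E$ generates $\pi_1\Ham(S^2)$. After changing the
trivialisation, $L=E\times\del\Delta$.

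The form $\omega-\omega_0$ is closed and vanishes on the fibres. As $H^1(S^2)=0$,
it equals $d\alpha$ for a $1$-form $\alpha$ that vanishes on the fibres. Over
$\del\Delta$ write $\alpha=H_t\,dt$. The flow of $H$ is the parallel transport,
and by Stokes' theorem $H$ generates $g(\Delta)$. Since $L$ is Lagrangian, each
$H_t|_E$ is constant. For $z\in E$, the section $u=\{z\}\times\Delta$ has area
$\int_0^1H_t(z)\,dt$. Its Maslov index is $0$ in the vertical direction and $2$
in the horizontal one.

Finally, apply Lemma \ref{lem: pair} to $g(\Delta)^{-1}$ and the identity. With
Lemma \ref{lem: positive}(a) and \ref{S2} we get
$-\omega(u)\le c(g(\Delta)^{-1})<0$.
\end{proof}

\section{Fibration Lemma}\label{sec: Fibration}

Compactify $P(2r,b)$ to $X=S^2(2r)\times S^2(b)$ by adding the spheres
$S_\infty=\{\infty\}\times S^2(b)$ and $T_\infty=S^2(2r)\times\{\infty\}$. Put
$F=[T_\infty]$. In this section and the next, $s\ge 2r$, and
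$K_1,\dots,K_N\subset P(2r,b)$ are disjoint images of $L(r,s)$ under Hamiltonian
diffeomorphisms of $\R^4$. Write $\bL=\bigcup K_i$.

The group $H_2(P(2r,b),K_i)\cong H_1(K_i)$ has a basis $\beta_i,\beta_i'$ of
classes of Maslov index $2$ and areas $r,s$. Any $A\in H_2(X,K_i)$ with
$A\cdot T_\infty=0$ can be written as $A=jF+p\beta_i+q\beta_i'$, where
$j=A\cdot S_\infty$. Then $\mu(A)=4j+2p+2q$, and
\begin{equation}\label{eq: area}
\omega(A)=\frac r2\,\mu(A)+q\,(s-r).
\end{equation}

\begin{prp}\label{prp: fibration}
There are a smooth fibration $\pi\colon X\to S^2$ by symplectic spheres in the
class $F$, having $T_\infty$ as a fibre, and disjoint embedded closed curves
$\gamma_1,\dots,\gamma_N$ in $S^2\setminus\pi(T_\infty)$, such that $K_i$ fibres
over $\gamma_i$. The fibres of $K_i\to\gamma_i$ are circles in the class
$\pm\del\beta_i$ that bisect the area of the fibres of $\pi$.
\end{prp}

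For one torus in the monotone $S^2\times S^2$, a compatible fibration is
constructed in \cite{DGI}, and we follow that method. The hypothesis $s\ge 2r$
is what keeps the curves $\gamma_i$ apart.

We use the following fact twice. Suppose that $J$ is tame and that $S_\infty$ and
$T_\infty$ are $J$-holomorphic. By positivity of intersections every closed
$J$-holomorphic curve has class $mF+n[S_\infty]$ with $m,n\ge 0$. So spheres in
the class $F$ cannot bubble, and they are the fibres of a smooth fibration of $X$
(\cite{Gr}, \cite[Section~9.4]{McS}).

\subsection{Broken spheres}

Choose Weinstein neighbourhoods $U_i\subset P(2r,b)$ of the $K_i$ with disjoint
compact closures. Use coordinates $(\theta_1,\theta_2,p_1,p_2)$ in which
$\omega=\sum dp_l\wedge d\theta_l$ and the $\theta_1$-circle represents
$\del\beta_i$. Let $J_\infty$ be a compatible almost complex structure on
$X\setminus\bL$ that is the product structure near $S_\infty\cup T_\infty$ and
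satisfies $J_\infty\del_{\theta_l}=-|p|\,\del_{p_l}$ on $U_i\setminus K_i$. Then
$X\setminus\bL$ has negative cylindrical ends, whose Reeb orbits are the closed
geodesics of the flat tori $K_i$.

A punctured $J_\infty$-holomorphic sphere $u$ of finite energy compactifies to a
surface with boundary on $\bL$. If it has $e\ge 1$ punctures, its Fredholm index
with unconstrained ends is $\ind(u)=\mu(u)+e-2$, see \cite[Section~3]{DGI}. By
exactness $u$ leaves $\bigcup\overline{U_i}$. So we may choose $J_\infty$ generic
away from the regions above, and make all simple such curves regular. Then
\begin{equation}\label{eq: index}
\ind(u)\ge 0\quad\text{for every punctured sphere }u.
\end{equation}
Indeed, if $u$ is a $d$-fold cover of a simple curve $v$, the Riemann--Hurwitz
formula gives $\ind(u)\ge d\ind(v)$. Maslov indices are even, so planes have
index at least $1$.

\begin{dfn}
A \emph{broken sphere} is a map from a tree of spheres to $X$ in the class $F$,
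together with a non-empty finite set of disjoint circles in its domain that map
to closed geodesics of $\bL$. Each piece cut out by the circles and the nodes is
either a non-constant $J_\infty$-holomorphic curve, or is mapped into $\bL$, or
is a constant sphere. Each circle borders one holomorphic piece and one piece
in $\bL$.
\end{dfn}

\begin{lem}\label{lem: broken}
A broken sphere has exactly two holomorphic pieces. They are planes in the
classes $\beta_i$ and $F-\beta_i$ for some $i$, joined by an annulus in $K_i$.
\end{lem}

\begin{proof}
A sphere of the tree that contains a holomorphic piece has positive area, and
intersects $S_\infty$ and $T_\infty$ non-negatively. Since the total class is
$F$, there is only one such sphere, and we discard the others. Its pieces are the
vertices of a tree whose edges are the circles.

Let $u_\alpha$ be the holomorphic pieces, with $e_\alpha$ punctures. Let $d_v$ be
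the numbers of boundary circles of the pieces in $\bL$. Closed geodesics on a
flat torus are not contractible, so $d_v\ge 2$. We have
$\sum\mu(u_\alpha)=2c_1(F)=4$, and $\sum(e_\alpha-2)+\sum(d_v-2)=-2$ as in any
tree. Therefore
\[ \sum_\alpha\ind(u_\alpha)=2-\sum_v(d_v-2)\le 2. \]
The tree has at least two leaves, and they are holomorphic planes. By
\eqref{eq: index} there are exactly two, each of index $1$ and so of Maslov
index $2$.

All the $u_\alpha$ are disjoint from $T_\infty$, because $F\cdot F=0$. By
\eqref{eq: area} each of the two planes has area $r+q(s-r)$ for some $q\in\Z$.
This area is positive and $s-r\ge r$, so $q\ge 0$. The total area is $2r$. Hence
$q=0$ for both planes and there is no other holomorphic piece. Their intersection
numbers with $S_\infty$ are $0$ and $1$, which determines their classes.
\end{proof}

\subsection{The families of planes}

Let $\mM_i^+$ and $\mM_i^-$ be the moduli spaces of $J_\infty$-holomorphic planes
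asymptotic to $K_i$ in the classes $\beta_i$ and $F-\beta_i$. Such a plane is
asymptotic to a simple geodesic $\{\theta_2=\theta\}$, with opposite orientations
for the two signs. In particular it is simple. We write
$\ev\colon\mM_i^\pm\to S^1$ for the map recording $\theta$.

\begin{lem}\label{lem: planes}
Each $\mM_i^\pm$ is a non-empty closed $1$-manifold, and $\ev$ is a covering map.
The planes in $\bigcup_{i,\pm}\mM_i^\pm$ are embedded and pairwise disjoint, and
the planes of each $\mM_i^\pm$ foliate a hypersurface.
\end{lem}

\begin{proof}
Stretch the neck around $\bL$, keeping $J_\infty$ outside the $U_i$, and consider
the spheres in the class $F$ through a fixed point of $K_i$. By SFT compactness
\cite{BEHWZ,CM} a subsequence converges to a building. Projecting its lower
levels to $\bL$ gives a broken sphere with a circle on $K_i$. By Lemma
\ref{lem: broken}, both $\mM_i^+$ and $\mM_i^-$ are non-empty.

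A sequence in $\mM_i^\pm$ has a subsequence converging to a building. Join this
building to a fixed plane of $\mM_i^\mp$ by an annulus in $K_i$. The result is a
broken sphere. By Lemma \ref{lem: broken} the top level of the building is a
single plane of $\mM_i^\pm$. The lower levels are then cylinders between orbits
of the same length, hence trivial. So $\mM_i^\pm$ is compact. By regularity it
is a $1$-manifold.

We now use Wendl's results \cite{We} on automatic transversality; compare
\cite[Section~5]{DGI}. A regular simple curve has at most $\ind/2$ critical
points, so our planes are immersed. With the asymptotic orbit fixed, a plane has
index $0$ and normal Chern number $-1$. It is therefore regular for this
constrained problem as well, which means that $\ev$ is a local diffeomorphism.
With the orbit free, the normal Chern number is $0$. So the normal variation
given by a non-zero tangent vector to $\mM_i^\pm$ has no zeros, and the planes
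sweep out an immersed hypersurface.

As $\ev$ is onto, each plane can be completed to a cycle in the class $F$ by a
plane of the opposite sign over the same geodesic. Two such cycles over different
geodesics, on the same torus or not, can meet only at interior points of the
planes. These intersections are positive and $F\cdot F=0$, so there are none.
Finally, suppose that two planes over the same geodesic intersect, or that a
plane intersects itself. The intersection is isolated, so it persists when we
move one branch to a nearby plane over a different geodesic. This has just been
excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp: fibration}]
Fix one component of each $\mM_i^\pm$. On one of the two components belonging to
$K_i$ the ends of the planes lie in $\{p_1>0\}$, and on the other in $\{p_1<0\}$.
Put $\sigma=\log|p_1|$. For $\sigma\ll 0$, the end of a plane $v$ is a graph
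\begin{equation}\label{eq: end}
\big(\theta_2,\ p_2/|p_1|\big)=(\ev(v),0)+h_v(\theta_1,\sigma).
\end{equation}
Here $h_v$ and its first derivatives in $\theta_1$, $\sigma$ and $v$ tend to $0$
uniformly as $\sigma\to-\infty$. This follows from the exponential convergence
of punctured curves to Morse--Bott orbits \cite{HWZ}, and from the fact that the
moduli space is a compact smooth family in a space of maps with exponential
weights \cite{We}. By compactness, these ends are the only parts of the planes in
a small enough neighbourhood of $\bL$.

Fix $(\theta_1,\sigma)$ and let $v$ vary. By Lemma \ref{lem: planes},
\eqref{eq: end} traces an embedded circle in $S^1\times\R$. It winds $\deg(\ev)$
times, so $\ev$ is a diffeomorphism on each chosen component.

Now replace $h_v$ by $\chi(\sigma+R)\,h_v$, where $\chi$ is a cut-off function
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and $R$ is large. The
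new ends are $C^1$-close to trivial cylinders in the cylindrical metric, so they
are symplectic. For fixed $(\theta_1,\sigma)$ the map $v\mapsto\theta_2$ is still
a diffeomorphism, so each family is still embedded. Near $K_i$, the two new
planes over $\theta$ are the two halves of the cylinder
$\{\theta_2=\theta,\ p_2=0\}$. Together with the geodesic they form a smooth
symplectic sphere in the class $F$. It meets $K_i$ in that geodesic, which cuts
it into two discs of area $r$.

We have obtained disjoint embedded hypersurfaces $Y_i\cong S^2\times S^1$
containing the $K_i$, disjoint from $T_\infty$ and foliated by symplectic
spheres. Choose a tame $J$ on $X$ that makes all these spheres holomorphic and
equals $J_\infty$ outside the $U_i$. Let $\pi$ be the fibration by
$J$-holomorphic spheres in the class $F$, and set $\gamma_i=\pi(Y_i)$.
\end{proof}

\section{Proof of Theorem \ref{thm: bound} - Products of holonomies}
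\label{sec: Bound}

Take $\pi$ and $\gamma_i$ from Proposition \ref{prp: fibration}. Let $\Delta_i$
be the disc bounded by $\gamma_i$ that does not contain the point
$\pi(T_\infty)$.

\begin{lem}\label{lem: action s}
The element $g(\Delta_i)$ is equatorial of action $s$.
\end{lem}

\begin{proof}
Let $u$ be the section given by Lemma \ref{lem: action}. It is disjoint from
$T_\infty$, so $[u]=jF+p\beta_i+q\beta_i'$. Its boundary and the fibre circle
$\del\beta_i$ form a basis of $H_1(K_i)$, so $q=\pm1$. By \eqref{eq: area},
$\omega(u)$ is $s$ or $2r-s$. It is positive and $2r-s\le 0$.
\end{proof}

\begin{lem}\label{lem: not nested}
The discs $\Delta_i$ are pairwise disjoint.
\end{lem}

\begin{proof}
Otherwise $\Delta_i\subset\operatorname{int}\Delta_j$ for some $i\ne j$. Lemma
\ref{lem: positive}(b) and \ref{S2} give $c(g(\Delta_j)^{-1}g(\Delta_i))<0$.
Lemmas \ref{lem: pair} and \ref{lem: action s} give
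$c(g(\Delta_j)^{-1}g(\Delta_i))\ge-s+s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bound}]
Join $\pi(T_\infty)$ to the curves $\gamma_i$ by arcs that avoid the interiors of
the discs and meet only at that point. Use parallel transport along the arcs to
identify the fibres, and put $g_i=g(\Delta_i)$. The complement of the discs and
the arcs is an open disc. Parametrise its closure by a smooth map $\Gamma$ of
non-negative Jacobian that is a diffeomorphism on the interior.

Holonomy is multiplicative, volume is additive, and $X$ has volume $2rb$. So,
after renumbering,
\[ g_1\cdots g_N\cdot g(\Gamma)=(\mathrm{id},b). \]
By Lemma \ref{lem: positive}(a), $g_1\cdots g_N$ is generated by a Hamiltonian
bounded above by $b$. Then \ref{S2}, Proposition \ref{prp: product} and Lemma
\ref{lem: action s} yield
\[ b\ge c(g_1\cdots g_N)\ge Ns-\frac{(N-2)\,r}2. \]
The tori are compact, so they lie in $P(2r,b')$ for some $b'<b$. Running the
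argument with $b'$ makes the inequality strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(ii)]
If $k\ge 5$ then $2r\le 4\fo/(k-1)\le\fo<s$. So $s\ge 2r$ in both cases. If
$\phi(L(r,s))$ missed all the $L_j$, Theorem \ref{thm: bound} with $N=k+1$ would
give $\fo<(k-1)r/2$, contrary to the hypothesis.
\end{proof}

\section{The Lagrangian torus $L'$}\label{sec: Torus}

From now on we assume \eqref{eq: setting} and $r>2\fo/(k-1)$. We no longer
assume $s\ge 2r$. Put $n=k-1$, and fix a number $a$ with
\begin{equation}\label{eq: a}
\fo<na<s,\qquad a<r/2.
\end{equation}
The construction depends on a small parameter $\eps>0$. The constants in
$O(\eps)$ depend only on the other data.

\subsection{Pushing a disc}\label{subsec: push}

Let $\Theta$ be a disc with three holes. Let $c_1,c_2,c_3$ be curves parallel to
the holes, and $c_{123}$ a curve parallel to the outer boundary. The lantern
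relation \cite[Proposition~5.1]{FM} provides curves $c_{ij}$ surrounding the
holes $i$ and $j$, whose Dehn twists satisfy
\begin{equation}\label{eq: lantern}
\tau_{12}\,\tau_{13}\,\tau_{23}\simeq\tau_1\,\tau_2\,\tau_3\,\tau_{123}
\end{equation}
up to isotopy relative to $\del\Theta$. Reflecting the picture, we can arrange
this for twists of either handedness.

Fix an area form on $\Theta$, and thin annuli $A_\bullet$ around the curves
$c_\bullet$ in the interior of $\Theta$. The annuli around $c_1,c_2,c_3,c_{123}$
are taken disjoint from all the others. On each annulus choose coordinates
$(I,\vartheta)$, $\vartheta\in\R/\Z$, in which the area form is
$dI\wedge d\vartheta$ and $I$ increases outwards. We represent $\tau_\bullet$ by
the area preserving map $(I,\vartheta)\mapsto(I,\vartheta+\rho(I))$, where $\rho$
decreases from $1$ to $0$ and is constant near the ends. Set
\[ f=\tau_{12}\tau_2^{-1},\qquad g=\tau_{13}\tau_3^{-1},\qquad
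e=\tau_1\tau_{123}\tau_{23}^{-1},\qquad h=(fg)^{-1}e. \]
By \eqref{eq: lantern} and Moser's argument, $h$ is the end of an area preserving
isotopy compactly supported in the interior of $\Theta$. Fix one such isotopy.
Also fix a curve $C$ parallel to $c_{23}$, just inside the inner boundary of
$A_{23}$.

Now multiply the area form by $\eps$, and embed $\Theta$ in $D(2r)$ preserving
areas. We ask that the three holes be filled by discs $D_1,D_2,D_3$ such that
\begin{itemize}
\item $D_1$ has area $a$, and $D_3$ has area $r/2$;
\item $0\in\operatorname{int}D_2$, and the area of $D_2$, which is
$r/2-O(\eps)$, makes the closed disc $\Delta_C$ bounded by $C$ have area exactly
$r$.
\end{itemize}
This is possible since the total area is $r+a+O(\eps)<2r$. Extend $f,g,h,e$ by
the identity. Note that $e$ is the identity near $\Delta_C$.

\begin{lem}\label{lem: push}
For small $\eps$, the maps $f,g,h$ are the time one maps of Hamiltonians
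$\mathsf F,\mathsf G,\mathsf H$ on $D(2r)$ with compactly supported flows, such
that:
\begin{enumerate}[label=(\alph*)]
\item $\mathsf F$ and $\mathsf G$ are autonomous, take values in
$[0,a+O(\eps)]$, and each is supported in a closed disc of area less than $r$;
\item $\mathsf H=O(\eps)$;
\item near $0$ we have $\mathsf G=\mathsf H=0$, and $\mathsf F$ is a constant
$a_\eps=a+O(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
The region between $A_2$ and $A_{12}$ is an annulus $M\supset D_1$ of area
$a+O(\eps)$. Extend the (rescaled) coordinates $(I,\vartheta)$ of $A_2$ and
$A_{12}$ across $M$, adding constants to $I$. Let $\mathsf F$ be the function of
$I$ that vanishes outside $A_{12}$, is constant inside $A_2$, and satisfies
\[ -\mathsf F'=1-\rho\ \text{ on }A_2,\qquad -\mathsf F'=1\ \text{ on }M,\qquad
-\mathsf F'=\rho\ \text{ on }A_{12}. \]
Its flow turns $M$ exactly once, so its time one map is $f$. Its maximum is
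$a+O(\eps)$ and is attained on $D_2$. Its support lies in the disc bounded by
the outer boundary of $A_{12}$, which has area $r/2+a+O(\eps)<r$. Define
$\mathsf G$ in the same way from $A_3$ and $A_{13}$. Its support misses $D_2$.

The isotopy chosen for $h$ is generated by closed $1$-forms supported in
$\Theta$. They are exact on $D(2r)$, and we normalise the primitives
$\mathsf H_t$ to vanish on $D_2$. These are locally constant outside $\Theta$,
and on $\Theta$ they are $\eps$ times fixed functions.
\end{proof}

Since $fgh=e$, we have the factorisation
\begin{equation}\label{eq: word}
e^n=\Big(\prod_{i=1}^n(f^igf^{-i})(f^ihf^{-i})\Big)\cdot f^n.
\end{equation}
Its factors are generated by $\mathsf G\circ f^{-i}$, $\mathsf H\circ f^{-i}$ and
$n\mathsf F$. Concatenate these Hamiltonians, giving each one a time interval of
length $1$. Reparametrise time so that each vanishes near the ends of its
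interval, using a speed that is never much more than $1$. We obtain a
Hamiltonian $H_t$, $t\in[0,T]$, $T=2n+1$, with flow $\phi_t$ and $\phi_T=e^n$.

Let $I_1,\dots,I_k$ be the $n+1=k$ intervals on which we run $n\mathsf F$ or one
of the $\mathsf G\circ f^{-i}$. By \eqref{eq: a} and Lemma \ref{lem: push}, for
small $\eps$:
\begin{enumerate}[label=(H\arabic*)]
\item for $t\in I_j$ we have $0\le H_t<s$, and $H_t$ vanishes on a circle
$E_j\subset D(2r)$ that encloses area $r$ and does not depend on $t$;\label{H1}
\item for all other $t$ we have $|H_t|<\eta$, where $0<\eta=O(\eps)$;\label{H2}
\item each $H_t$ is constant near $0$, and $\int_0^TH_t(0)\,dt=na_\eps$.
\label{H3}
\end{enumerate}
For \ref{H1}, take $E_j$ to surround the disc of area less than $r$ that contains
the support.

\subsection{Definition of $L'$}\label{subsec: def}

Consider the plane with coordinates $(t,p)$ and area form $dp\wedge dt$. Let
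$\gamma$ be a smooth embedded closed curve that meets the strip $\{0\le t\le T\}$
exactly in the two segments $p=0$ and $p=\eta$, and encloses area $s-na_\eps$.
It exists for small $\eps$, since $s-na>0$. Let $w_0$ be a point inside $\gamma$
with $t>T$.

\begin{dfn}\label{dfn: L'}
The torus $L'\subset D(2r)\times\R^2$ is obtained from $C\times\gamma$ by
replacing $C\times[0,T]\times\{\eta\}$ with the suspension
\[ \big\{\big(\phi_t(z),\ t,\ \eta+H_t(\phi_t(z))\big)\ :\ z\in C,\
t\in[0,T]\big\}. \]
\end{dfn}

The suspension is Lagrangian. It fits smoothly with the rest because $H_t$
vanishes for $t$ near $0$ and $T$, and $\phi_T=e^n$ is the identity on $C$. By
\ref{H1} and \ref{H2} it lies in $\{p>0\}$, so $L'$ is embedded.

The rectangle $I_j\times[2\eta,s+3\eta]$ has area $s+\eta$. Choose a circle
$\Lambda_j'$ in its interior enclosing area $s$, and put
$L_j'=E_j\times\Lambda_j'$.

\begin{lem}\label{lem: disjoint}
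The torus $L'$ is disjoint from $L_1'\cup\dots\cup L_k'$.
\end{lem}

\begin{proof}
A point $(z,t,p)\in L'$ with $(t,p)\in\Lambda_j'$ has $t\in I_j$ and $p>2\eta$.
So it lies on the suspension and $H_t(z)>0$. By \ref{H1}, $z\notin E_j$.
\end{proof}

Let $\mR$ be the union of the disc bounded by $\gamma$, the rectangle
$[0,T]\times[0,2\eta]$, and the rectangles $I_j\times[0,s+3\eta]$. It is a closed
topological disc containing the projections of $L'$ and of the $L_j'$. Its area
is at most
\[ (s-na_\eps)+ks+O(\eps)=b+\fo-na+O(\eps), \]
which is less than $b$ for small $\eps$, by \eqref{eq: a}. Fix such an $\eps$.
Embed a disc neighbourhood of $\mR$ in $D(b)$, preserving areas and sending $w_0$
to $0$. All our tori now lie in $P(2r,b)$.

\subsection{The periods of $L'$}

Use the coordinates $x=\pi|z|^2$, $y=\pi|w|^2$ and the angles
$\theta_1,\theta_2\in\R/\Z$ on
\[ W=\{(z,w)\in P(2r,b)\ :\ zw\ne0\}. \]
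The $1$-form $\lambda=(x-r)\,d\theta_1+(y-s)\,d\theta_2$ identifies $W$ with
$T^2\times\Omega\subset T^*T^2$, where $\Omega=(-r,r)\times(-s,b-s)$. The zero
section is $L(r,s)$.

\begin{prp}\label{prp: exact}
The torus $L'$ lies in $W$, and $\lambda|_{L'}$ is exact.
\end{prp}

\begin{proof}
By \ref{H3} the flow $\phi_t$ fixes a neighbourhood of $0$, so $z\ne 0$ on $L'$.
The projection of $L'$ to the second factor misses $w_0$. Hence $L'\subset W$.

The curve $C$ winds once around $0$ and encloses area $r$. So $\lambda$ has
period $0$ on $C\times\{pt\}$.

To find the other period put $\lambda_1=(x-r)\,d\theta_1$, and define on
$D(2r)\setminus\{0\}$
\[ \mathcal A(z)=\int_0^T\big(H_t+\lambda_1(X_{H_t})\big)(\phi_t(z))\,dt. \]
Then $d\mathcal A=\phi_T^*\lambda_1-\lambda_1$. Since $\phi_T$ is the identity
near $\Delta_C$, the function $\mathcal A$ is constant on
$\Delta_C\setminus\{0\}$. By \ref{H3} this constant is $na_\eps$.

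Take $z\in C$. Let $\delta$ be the loop in $L'$ that follows the trajectory of
$z$ along the suspension and returns along $\{z\}\times\gamma$. Together with
$C\times\{pt\}$ it generates $H_1(L')$. Its projection to $D(b)$ winds once
around $0$, positively. The forms $y\,d\theta_2$ and $p\,dt$ are primitives of
the same area form on a disc containing this projection. Therefore
\[ \int_\delta\lambda=\int_\delta(\lambda_1+p\,dt)-s
=\mathcal A(z)+(s-na_\eps)-s=0. \qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm: main}(i) - Displacement}\label{sec: Displace}

We need the following case of the nearby Lagrangian conjecture.

\begin{thm}[{\cite[Theorem~B]{DGI}}]\label{thm: nearby}
Every exact Lagrangian torus in $T^*T^2$ is Hamiltonian isotopic to the zero
section.
\end{thm}

\begin{lem}\label{lem: standard}
There is a compactly supported Hamiltonian diffeomorphism of $P(2r,b)$ taking
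$L(r,s)$ to $L'$.
\end{lem}

\begin{proof}
By Proposition \ref{prp: exact} and Theorem \ref{thm: nearby}, there is an
isotopy $L^\tau$ of exact Lagrangian tori in $T^*T^2$ from $L'$ to the zero
section. Scaling the cotangent fibres preserves exactness, and $\Omega$ is a
convex neighbourhood of $0$. First shrink $L'$ to $\kappa L'$, with $\kappa>0$
small, and then follow $\kappa L^\tau$. This is an isotopy of exact Lagrangians
inside $W$. It extends to a Hamiltonian isotopy compactly supported in $W$.
\end{proof}

\begin{lem}\label{lem: link}
There is a compactly supported Hamiltonian diffeomorphism $\Psi$ of $P(2r,b)$
with $\Psi(L_j')=L_j$ for all $j$.
\end{lem}

\begin{proof}
Let $\mathsf K^j_t$ be a compactly supported Hamiltonian on $D(2r)$ whose flow
takes $E_j$ to $L(r)$. Let $\chi_j$ be functions on $D(b)$ with disjoint compact
supports, equal to $1$ near $\Lambda_j'$. The flow of
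$\sum_j\chi_j(w)\,\mathsf K^j_t(z)$ takes each $L_j'$ to $L(r)\times\Lambda_j'$.

Any two ordered collections of $k$ disjoint closed discs of area $s$ in $D(b)$
are related by a compactly supported Hamiltonian isotopy of $D(b)$. Take one
that moves each $\Lambda_j'$ to $\Lambda_j$. Multiply its Hamiltonian by a
compactly supported function of $z$ equal to $1$ near $L(r)$. The resulting flow
takes $L(r)\times\Lambda_j'$ to $L_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(i)]
By Lemmas \ref{lem: disjoint} and \ref{lem: link}, $\Psi(L')$ is disjoint from
$L_1\cup\dots\cup L_k$. By Lemma \ref{lem: standard}, it is the image of $L(r,s)$
under a compactly supported Hamiltonian diffeomorphism of $P(2r,b)$. So is $L_1$,
by the second step in the proof of Lemma \ref{lem: link}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: packing}]
Necessity is Theorem \ref{thm: bound}. For $N=2$, inequality \eqref{eq: bound}
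reads $b>2s$, and product tori suffice. Let $N\ge 3$ and assume
\eqref{eq: bound}. After decreasing $b$ we may also assume $b<Ns$. Since
$(N-2)r/2\le s$, we have $b>(N-1)s$. So \eqref{eq: setting} holds with $k=N-1$,
and \eqref{eq: bound} says that $r>2\fo/(k-1)$. Now apply Theorem
\ref{thm: main}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder.
Compactness results in symplectic field theory. \emph{Geom. Topol.}, 7:799--888,
2003.

\bibitem{CM} K.~Cieliebak and K.~Mohnke. Compactness for punctured holomorphic
curves. \emph{J. Symplectic Geom.}, 3:589--654, 2005.

\bibitem{DGI} G.~Dimitroglou Rizell, E.~Goodman and A.~Ivrii. Lagrangian isotopy
of tori in $S^2\times S^2$ and $\C P^2$. \emph{Geom. Funct. Anal.},
26:1297--1358, 2016.

\bibitem{Ed} O.~Edtmair. Packing stability and the subleading asymptotics of
symplectic Weyl laws. arXiv:2509.15390, 2025.

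\bibitem{En} M.~Entov. K-area, Hofer metric and geometry of conjugacy classes in
Lie groups. \emph{Invent. Math.}, 146:93--141, 2001.

\bibitem{EP} M.~Entov and L.~Polterovich. Calabi quasimorphism and quantum
homology. \emph{Int. Math. Res. Not.}, (30):1635--1676, 2003.

\bibitem{Fa} S.~Faisal. Packing integral Lagrangian tori. arXiv:2612.00357, 2026.

\bibitem{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}.
Princeton University Press, 2012.

\bibitem{Gr} M.~Gromov. Pseudo holomorphic curves in symplectic manifolds.
\emph{Invent. Math.}, 82:307--347, 1985.

\bibitem{HM} J.~Hicks and C.~Y. Mak. Some cute applications of Lagrangian
cobordisms towards examples in quantitative symplectic geometry.
arXiv:2208.14498, 2022.

\bibitem{HK24} R.~Hind and E.~Kerman. Packing Lagrangian tori.
\emph{Geom. Topol.}, 28:2207--2257, 2024.

\bibitem{HK} R.~Hind and E.~Kerman. New constraints on Lagrangian embeddings and
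the shape invariant. arXiv:2602.10291, 2026.

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder. Properties of
pseudoholomorphic curves in symplectisations IV: Asymptotics with degeneracies.
In \emph{Contact and symplectic geometry}, pages 78--117. Cambridge University
Press, 1996.

\bibitem{KS} A.~Kislev and E.~Shelukhin. Bounds on spectral norms and barcodes.
\emph{Geom. Topol.}, 25:3257--3350, 2021.

\bibitem{LZ} R.~Leclercq and F.~Zapolsky. Spectral invariants for monotone
Lagrangians. \emph{J. Topol. Anal.}, 10:627--700, 2018.

\bibitem{MS} C.~Y. Mak and I.~Smith. Non-displaceable Lagrangian links in
four-manifolds. \emph{Geom. Funct. Anal.}, 31:438--481, 2021.

\bibitem{McS} D.~McDuff and D.~Salamon. \emph{$J$-holomorphic curves and
symplectic topology}. American Mathematical Society, second edition, 2012.

\bibitem{Oh} Y.-G. Oh. Construction of spectral invariants of Hamiltonian paths
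on closed symplectic manifolds. In \emph{The breadth of symplectic and Poisson
geometry}, pages 525--570. Birkh\"auser, 2005.

\bibitem{PS} L.~Polterovich and E.~Shelukhin. Lagrangian configurations and
Hamiltonian maps. \emph{Compos. Math.}, 159:2483--2520, 2023.

\bibitem{We} C.~Wendl. Automatic transversality and orbifolds of punctured
holomorphic curves in dimension four. \emph{Comment. Math. Helv.}, 85:347--407,
2010.

\end{thebibliography}

\end{document}
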